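# A short proof of the characterization of group-strategyproof cost-sharing mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pountourakis and Vidali proved that a cost-sharing scheme is used by a group-strategyproof mechanism exactly when it is fence monotone, and that the group-strategyproof mechanisms are exactly the Fencing Mechanisms. We give a short, self-contained proof of the full theorem. Necessity follows from one principle: a group of players who all bid exactly their threshold prices thereby minimizes every player's threshold price. For sufficiency, we find the stable pair by discarding one player at a time. This also gives a polynomial-time algorithm, given an oracle for the minimum payments.

## 1. Previous work and what is new

Moulin [3] and Moulin and Shenker [4] showed that cross-monotonic cost shares yield group-strategyproof (GSP) mechanisms. Immorlica, Mahdian and Mirrokni [1] found a weaker condition, semi-cross-monotonicity, that is necessary, and asked for a complete characterization. Characterizations under additional tie-breaking assumptions appear in [1] and in Juarez [2].

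Pountourakis and Vidali [5] solved the general problem, and theirs is the only proof I know of. In the arXiv version, to which all comparisons below refer, it takes thirteen lemmas and twelve claims. We prove the same theorem, replacing its two long parts by new arguments.

* **Necessity.** The proof in [5] is a simultaneous induction for the three fence conditions. It builds a "harm" order on the players, treats sinks and non-sinks separately, and needs two further nested inductions for condition (c). We show instead that ties minimize thresholds (Lemma 7). Each fence condition is then read off from a single outcome of the mechanism.
* **Existence of stable pairs.** The proof in [5] first shows that the partially defined mechanism is GSP, and then constructs a successful coalition from a missing stable pair. We show that stable pairs are the fixed points of a set operator with two simple properties (Lemmas 1 and 3). Existence then takes one paragraph and uniqueness one sentence. Neither involves incentives.

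Some short steps are adapted from [5]: the largest admissible set, the use of condition (c) in Lemma 2 and in the final verification of GSP, and the test profiles for conditions (a) and (c). Thresholds and Lemma 4 are standard tools (see, e.g., [6]), and Lemma 5 goes back to [3]. All of these are proved here, and no outside result is used.

## 2. The theorem

Let $N$ be a set of $n$ players. A *mechanism* assigns to each bid profile $b\in\mathbb R^N$ a served set $O(b)\subseteq N$ and payments $p_i(b)$. As in [5], we require:

* **VP:** unserved players pay $0$, and served players pay at most their bids;
* **NPT:** payments are nonnegative;
* **CS:** each player $i$ has a bid $b_i^*$ that guarantees service, whatever the others bid.

A served player's utility is her true value minus her payment. An unserved player's utility is $0$. If the true profile is $b$ and the report is $b'$, the *liars* are the players with $b_i'\ne b_i$. The mechanism is *GSP* if, whenever no liar is worse off than under truthful reporting, no player is better off.

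A *scheme* $\xi$ consists of numbers $\xi_i(S)\ge0$ for $i\in N$ and $S\subseteq N$, with $\xi_i(S)=0$ for $i\notin S$. A mechanism *uses* $\xi$ if $p_i(b)=\xi_i(O(b))$ for all $i$ and $b$. Write $S+i$ and $S-i$ for adding and deleting an element. For $L\subseteq U\subseteq N$ and $i\in U$, put
$$[L,U]=\{S: L\subseteq S\subseteq U\},\qquad m_i(L,U)=\min\{\xi_i(S): i\in S\in[L,U]\}.$$
This is $\xi^*(i,L,U)$ in [5]. We use without comment that **enlarging the interval can only decrease $m_i$**.

Call $S\in[L,U]$ *valid* for $(L,U)$ if $\xi_i(S)=m_i(L,U)$ for all $i\in S$. The scheme is *fence monotone* if the following hold for all $L\subseteq U$.

* **(a)** There is a valid set for $(L,U)$.
* **(b)** For each $i\in U\setminus L$ there is $S\in[L+i,U]$ with $\xi_j(S)=m_j(L,U)$ for all $j\in S\setminus L$.
* **(c)** If $i\in C\subseteq U$ and $\xi_i(C)<m_i(L,U)$, then there is a nonempty $T\subseteq L\setminus C$ with $\xi_j(C\cup T)=m_j(L,U)$ for all $j\in T$.

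A pair $L\subseteq U$ is *stable* at $b$ if:

* **(S1)** $b_i>m_i(L,U)$ for all $i\in L$;
* **(S2)** $b_i=m_i(L,U)$ for all $i\in U\setminus L$;
* **(S3)** every nonempty $R\subseteq N\setminus U$ contains a player $i$ with $b_i<m_i(L,U\cup R)$.

A *Fencing Mechanism* for a fence monotone scheme $\xi$ uses $\xi$ and, at each $b$, serves a valid set for a pair that is stable at $b$. The choice of valid set may depend arbitrarily on $b$.

**Theorem** (Pountourakis and Vidali [5, Theorems 1 and 2]).

**(A)** *If $\xi$ is fence monotone, then every profile has exactly one stable pair. Fencing Mechanisms for $\xi$ exist, and each satisfies VP, NPT, CS and GSP.*

**(B)** *Every GSP mechanism uses a unique scheme. This scheme is fence monotone, and the mechanism is a Fencing Mechanism for it.*

In particular, a scheme is used by some GSP mechanism if and only if it is fence monotone.

## 3. Proof of (A)

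Let $\xi$ be fence monotone and fix a profile $b$. Call $V\supseteq L$ *$L$-admissible* if $b_i\ge m_i(L,V)$ for all $i\in V\setminus L$. The set $L$ is $L$-admissible, and so is any union of $L$-admissible sets. Hence there is a largest one, $U(L)$. Define
$$P(L)=\{i\in U(L): b_i>m_i(L,U(L))\}.$$
For an $L$-admissible set $U$, condition (S3) says exactly that no proper superset of $U$ is $L$-admissible. Therefore
$$(L,U)\text{ is stable}\iff U=U(L)\text{ and }P(L)=L.\tag{1}$$
Call $L$ *solvent* if $L\subseteq P(L)$. The empty set is solvent.

**Lemma 1.** *If $i\in P(L)$, then $i\in P(L+i)$.*

*Proof.* We may assume $i\notin L$. Take the set $S$ given by (b) for $i$ and $(L,U(L))$. For $j\in S\setminus L$,
$$m_j(L+i,S)\le\xi_j(S)=m_j(L,U(L))\le b_j,$$
and the last inequality is strict for $j=i$. So $S\subseteq U(L+i)$ and $i\in P(L+i)$. ∎

The next lemma allows a second profile $b'$, whose operators we denote by $U'$ and $P'$.

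**Lemma 2.** *Let $X$ be solvent at $b$, and let $C\in[Y,U'(Y)]$. Suppose that every $j\in X\setminus C$ satisfies $b'_j=b_j$ and $j\notin P'(Y)$. Then $m_i(X,U(X)\cup C)\le\xi_i(C)$ for all $i\in C$.*

*Proof.* Otherwise (c) gives a nonempty $T\subseteq X\setminus C$ such that, for all $j\in T$,
$$m_j(Y,U'(Y)\cup T)\le\xi_j(C\cup T)=m_j(X,U(X)\cup C)<b_j=b'_j.$$
The strict inequality holds because $X$ is solvent. Thus $U'(Y)\cup T$ is $Y$-admissible at $b'$, so $T\subseteq U'(Y)$. The display now gives $T\subseteq P'(Y)$, contrary to the hypothesis. ∎

**Lemma 3.** *If $X$ and $Y$ are solvent and $X\cap P(Y)\subseteq Y$, then $P(Y)\subseteq P(X)$.*

*Proof.* Lemma 2, with $b'=b$, applies to every $C\in[Y,U(Y)]$. Put $V=U(X)\cup U(Y)$. Minimizing over $C$ gives
$$m_i(X,V)\le m_i(Y,U(Y))\le b_i\qquad\text{for all }i\in U(Y).$$
The second inequality holds by solvency for $i\in Y$ and by admissibility otherwise. So $V$ is $X$-admissible, and $V=U(X)$. For $i\in P(Y)$ the second inequality is strict, so $i\in P(X)$. ∎

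**Uniqueness of the stable pair.** By Lemma 3, any two fixed points of $P$ contain each other, so (1) gives uniqueness.

**Existence of the stable pair.** We show by induction on $|D|$ that for every $D\subseteq N$ there is a set $Y$ with $D\cap P(Y)=Y$. By (1), the case $D=N$ gives a stable pair.

If $D$ is solvent, take $Y=D$. Otherwise choose a minimal insolvent $Z\subseteq D$ and a player $j\in Z\setminus P(Z)$. Then $X=Z-j$ is solvent, and $j\notin P(X)$ by Lemma 1. By induction there is $Y$ with $(D-j)\cap P(Y)=Y$. This $Y$ is solvent, and $X\cap P(Y)\subseteq Y$ because $X\subseteq D-j$. Lemma 3 gives $j\notin P(Y)$. Hence $D\cap P(Y)=Y$.

**The mechanism.** By (a), Fencing Mechanisms for $\xi$ exist. Take any one. NPT is clear, and VP follows from (S1), (S2) and validity. A player who bids more than every value of $\xi$ lies in $U$ by (S3), and then in $L$ by (S2). This gives CS.

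For GSP, let $b$ be the true profile and $b'$ a report under which no liar is worse off. Let $X=P(X)$ and $Y=P'(Y)$ be the two fixed points, and put $C=O(b')\in[Y,U'(Y)]$. The truthful utility of player $i$ is $b_i-m_i(X,U(X))\ge0$ if $i\in U(X)$, and $0$ otherwise.

A player in $X\setminus C$ is worse off, so she is not a liar. She also lies outside $Y=P'(Y)$. Lemma 2 therefore gives
$$m_i(X,U(X)\cup C)\le\xi_i(C)\le b_i\qquad\text{for all }i\in C.$$
The second inequality holds for truthful players by VP, and for liars because they are not worse off. So $U(X)\cup C$ is $X$-admissible, and $C\subseteq U(X)$. The first inequality now says that nobody in $C$ is better off. Players outside $C$ get utility $0$, so they are not better off either. This proves (A). ∎

## 4. Proof of (B)

Fix a GSP mechanism. Let $H$ be any number larger than all the $b_i^*$.

### Thresholds and the scheme

Player $i$'s *threshold* is $t_i(b)=p_i(b_i^*,b_{-i})\in[0,H)$. It does not depend on her own bid. Whenever she is served she pays $t_i(b)$: if two of her bids won service at different prices, then with the costlier bid as her true value she would report the other.

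She is unserved if $b_i<t_i(b)$, by VP. She is served if $b_i>t_i(b)$, since otherwise she would report $b_i^*$. In particular, bidding $H$ forces service and bidding $-1$ prevents it. Her truthful utility is
$$u_i(b)=\max\{b_i-t_i(b),0\}.$$

An *inward move* changes a single bid $b_i$ to a value between $b_i$ and $t_i(b)$, endpoints included.

**Lemma 4.** *Let $j\ne i$.*

*(i) An inward move by $i$ does not decrease $u_j$.*

*(ii) With the other bids fixed, two bids of $i$ strictly on the same side of her threshold give the same $u_j$.*

*Proof.* In (ii), the two bids give $i$ the same service and payment. Whichever is her true value, she can report the other at no loss, so by GSP neither switch helps $j$. For (i), only a move ending at the threshold remains. If the threshold is $i$'s true value, every report gives her utility $0$. So by GSP, undoing the move cannot help $j$. ∎

**Lemma 5.** *The mechanism uses a unique scheme $\xi$.*

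*Proof.* Given $S$, let $c$ be the profile with bids $H$ on $S$ and $-1$ elsewhere. Then $O(c)=S$, so we must define $\xi_i(S)=p_i(c)$.

Suppose $O(b)=S$, and let $B=\{i\in S:p_i(b)>p_i(c)\}$. By VP, $b_i>p_i(c)$ for $i\in B$. Starting at $c$, change the bids of the players $i\in B$ to $b_i$, one at a time. All members of $S$ have positive utility, so by Lemma 4(ii) each step preserves the served set and the payments.

With the resulting profile as the truth, reporting $b$ hurts only members of $B$, who are not liars. So nobody gains, that is, $p_i(b)\ge p_i(c)$ for all $i$. Then, with $b$ as the truth, reporting $c$ hurts nobody. Hence $p(b)=p(c)$. ∎

In particular, thresholds take only finitely many values.

### Ties minimize thresholds

**Lemma 6.** *An inward move does not increase any threshold.*

*Proof.* Let $i$ move inward from $x$ to $x'$, and let $j\ne i$ have bid $y$. Fix all other bids and write profiles as pairs (bid of $i$, bid of $j$). Let $f(\cdot)$ be $i$'s threshold as a function of $j$'s bid, and $g(\cdot)$ be $j$'s threshold as a function of $i$'s bid. Thus $x'$ lies between $x$ and $f(y)$.

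Suppose that $g(x)<v<g(x')$ for some $v$. Changing $x$ to $x'$ then decreases $u_j$ whenever $j$ bids more than $g(x)$. By Lemma 4(i), it follows that $y\le g(x)<v$, and that $x'$ does not lie between $x$ and $f(v)$.

*Case $x<x'$.* Then $f(v)<x'\le f(y)$, so $u_i(x',v)>0=u_i(x',y)$. But $y$ and $v$ are both below $g(x')$, which contradicts Lemma 4(ii).

*Case $x>x'$.* Then $f(y)\le x'<f(v)$. Choose $w$ with $x'<w<f(v)$. By Lemma 4(ii), $u_j(w,v)=u_j(x',v)=0$, so $y<v\le g(w)$. Hence going from $(w,y)$ to $(w,v)$ is an inward move by $j$. It decreases $u_i$ from $w-f(y)>0$ to $0$, which contradicts Lemma 4(i). ∎

Say that $D\subseteq N$ is *tied* at $c$ if $c_i=t_i(c)$ for all $i\in D$. We compare vectors $t(b)=(t_i(b))_{i\in N}$ coordinatewise.

**Lemma 7.** *Fix $D\subseteq N$ and the bids outside $D$. Among the profiles with these outside bids, there is exactly one, $c$, at which $D$ is tied. It satisfies $t(c)\le t(b)$ for every profile $b$ with these outside bids.*

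*Proof.* Given $b$, consider the profiles with these outside bids whose threshold vector is at most $t(b)$. Thresholds take finitely many values, so one of these profiles has least threshold sum. Starting there, move the players of $D$ to their thresholds, one at a time. By Lemma 6 and minimality, no threshold changes. We arrive at a profile $c$ at which $D$ is tied and $t(c)\le t(b)$.

It remains to prove uniqueness. We use induction on $|D|$, the case $D=\emptyset$ being trivial. Let $D$ be tied at both $c$ and $c'$, and let $i\in D$. The set $D-i$ is tied at $c$, and $(c_i,c'_{-i})$ agrees with $c$ outside $D-i$. The lemma for $D-i$ gives
$$c_i=t_i(c)\le t_i(c_i,c'_{-i})=t_i(c')=c'_i.$$
By symmetry, $c=c'$. ∎

The definition of stability makes sense for any scheme. The next lemma does not assume fence monotonicity.

**Lemma 8.** *If $(L,U)$ is stable at $b$, then $O(b)\in[L,U]$ and $t_i(b)=m_i(L,U)$ for all $i\in U$. In particular, $O(b)$ is valid for $(L,U)$.*

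*Proof.* Write $m_i=m_i(L,U)$. First observe:
$$\text{if a profile }a\text{ agrees with }b\text{ outside }U\text{ and }L\subseteq O(a),\text{ then }O(a)\subseteq U.\tag{2}$$
Indeed, every $i\in R=O(a)\setminus U$ has $b_i\ge\xi_i(O(a))\ge m_i(L,U\cup R)$, so $R$ is empty by (S3).

Take $H$ larger than every $b_i$. Consider the profiles that equal $H$ on $L$ and agree with $b$ outside $U$. By (2), they serve only sets in $[L,U]$. Every such set occurs, by using bids $H$ and $-1$ on $U\setminus L$. So the least threshold of a player $i\in U$ over these profiles is $m_i$. By Lemma 7, the profile $c$ among them at which $U\setminus L$ is tied has $t_i(c)=m_i$ for all $i\in U$. By (S2), $c$ agrees with $b$ outside $L$.

Now lower the bids of the players $i\in L$ from $H$ to $b_i$, one at a time. Each move is inward because $t_i\le m_i<b_i$, and by Lemma 6 it preserves $t_j\le m_j$ for all $j\in U$. So $t_j(b)\le m_j$ on $U$. By (S1), all of $L$ is served at $b$, and (2) gives $O(b)\in[L,U]$.

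Finally, a player $j\in U$ with $t_j(b)<m_j\le b_j$ would be served in this set at a price below $m_j$, which is impossible. ∎

### Reading off the fence conditions

Fix $L\subseteq U$ and write $m_i=m_i(L,U)$. Let $b$ be any profile with
$$b_i>m_i\ \text{ on }L,\qquad b_i=m_i\ \text{ on }U\setminus L,\qquad b_i=-1\ \text{ outside }U.$$
Then $(L,U)$ is stable at $b$. By Lemma 8, $t_i(b)=m_i$ on $U$, so $U\setminus L$ is tied at $b$.

**(a)** The set $O(b)$ is valid, by Lemma 8.

**(b)** Choose $b$ equal to $H$ on $L$, and raise the bid of $i\in U\setminus L$ to $H$. The served set $S$ lies in $[L+i,U]$. Player $i$ pays $t_i(b)=m_i$. Every other $j\in S\setminus L$ has $m_j\le\xi_j(S)\le b_j=m_j$.

**(c)** Suppose $i\in C\subseteq U$ and $\xi_i(C)<m_i$. Let $\varepsilon>0$ be smaller than every positive difference between values of $\xi$. Choose $b$ with $b_j=H$ on $L\cap C$ and $b_j=m_j+\varepsilon$ on $L\setminus C$. Obtain $b'$ by changing the bids in $U\setminus L$, to $H$ for members of $C$ and to $-1$ for the rest.

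Then $O(b')=C\cup T$ for some $T\subseteq L\setminus C$. By Lemma 7,
$$\xi_j(C\cup T)=t_j(b')\ge t_j(b)=m_j\qquad\text{for all }j\in C\cup T.$$
Taking $j=i$ shows that $T\ne\emptyset$. For $j\in T$, VP gives $\xi_j(C\cup T)\le m_j+\varepsilon$, so $\xi_j(C\cup T)=m_j$.

Thus $\xi$ is fence monotone. By (A), every profile has a stable pair, and by Lemma 8 the mechanism serves a valid set for it. So it is a Fencing Mechanism. This proves (B) and completes the proof of the theorem. ∎

## 5. A by-product: computing the stable pair

Section 8 of [5] asks whether finding the stable pair is computationally hard. It shows how to recover the pair in polynomial time from the numbers $m_i(L,U)$, provided that the outcome of the mechanism is already known. Our existence proof removes that proviso.

**Corollary.** *For a fence monotone scheme, the stable pair at any profile can be found in polynomial time with $O(n^4)$ queries to the numbers $m_i(L,U)$. With queries to $\xi$ only, every deterministic algorithm needs at least $2^{n-1}$ queries in the worst case.*

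*Proof.* To compute $U(L)$, start with $V=N$ and repeatedly delete any $i\in V\setminus L$ with $b_i<m_i(L,V)$, as in [5]. No member of $U(L)$ is ever deleted, and the final set is admissible. So $U(L)$ and $P(L)$ cost $O(n^2)$ queries.

The existence proof starts with $D=N$ and discards one player at a time until $D$ is solvent. That final set is the fixed point. A discarding step only needs a set $Z\subseteq D$ and a player $j\in Z\setminus P(Z)$ with $Z-j$ solvent. To find them, start with $Z=D$, repeatedly delete an element of $Z\setminus P(Z)$ until the set is solvent, and use the last deletion. In all, this takes $O(n^2)$ evaluations of $P$.

For the lower bound, let every served player pay $1$, except that player $1$ pays $0$ in at most one set containing her. Every such scheme is fence monotone:

* For (a), take a set in $[L,U]$ attaining $m_1(L,U)$, or any set in $[L,U]$ if $1\notin U$.
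* For (b), take that same set if $i=1$, and $L+i$ otherwise.
* In (c), the hypothesis forces $i=1$ and $L\not\subseteq C$, and $T=L\setminus C$ works.

At the profile $(\tfrac12,1,\dots,1)$, the stable pair is $(\{1\},N)$ if the exceptional set exists, and $(\emptyset,N\setminus\{1\})$ otherwise. To rule out an exceptional set, an algorithm must query all $2^{n-1}$ sets containing player $1$. ∎
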